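# The spectral measure at high energy: restriction estimates with hyperbolic trapping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(M,g)$ be an asymptotically conic manifold of dimension $n\ge2$ whose trapped set is hyperbolic and satisfies the pressure condition, and let $dE(\lambda)$ be the spectral measure of $\sqrt\Delta$. Guillarmou, Hassell and Sikora asked whether $dE(\lambda):L^p\to L^{p'}$ obeys the Stein–Tomas estimate at high energy. We prove that it does for all $p<p_c=2(n+1)/(n+3)$, and in restricted weak type at $p_c$. The strong estimate at $p_c$ is false in general, in every dimension: the optimal bound carries a factor $(\log\lambda)^{(n-1)/(n+1)}$. We also give a condition on Jacobi fields under which this factor is absent. On surfaces, it is absent if and only if no closed geodesic has conjugate points.

**Contents.** 1. Introduction. 2. Geometric preliminaries. 3. Generalized eigenfunctions on the conic end. 4. Concentration on tubes. 5. Propagation for logarithmic times. 6. Spectral measure. 7. Index of notation.

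## 1. Introduction

The Stein–Tomas restriction theorem says that the spectral measure of $\sqrt\Delta$ on $\mathbb R^n$ satisfies
$$\|dE(\lambda)\|_{L^p\to L^{p'}}\le C\lambda^{n(1/p-1/p')-1},\qquad 1\le p\le p_c:=\frac{2(n+1)}{n+3}.\tag{1.1}$$
Extending (1.1) to asymptotically conic manifolds was a principal aim of the low energy analysis of Guillarmou, Hassell and Sikora [GHS1]. In the sequel [GHS2] they proved (1.1), for $n\ge3$, at bounded energies on every such manifold, and at all energies if no geodesic is trapped. They showed that trapping can destroy the estimate. They asked whether it survives when the trapped set is hyperbolic and satisfies the pressure condition of [NZ, BGH]. This paper answers that question.

### 1.1. Geometric setting

Let $(M,g)$ be a complete connected Riemannian manifold of dimension $n\ge2$. We assume that outside a compact set it is the product of a half-line and a closed manifold $Y$, with
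$$g=dr^2+r^2g_Y(1/r),$$
where $g_Y(x)$ is a family of metrics on $Y$, smooth up to $x=0$. Let $\Delta$ be the positive Laplacian, and let $\Phi_t$ be the Hamilton flow of $|\xi|_g$.

The *trapped set* $K\subset S^*M$ is the union of the orbits that are bounded in both time directions. It is compact. It is *hyperbolic* if over $K$ the kernel of the contact form has a continuous invariant splitting $E^u\oplus E^s$, with $E^s$ contracted exponentially in forward time and $E^u$ in backward time. Put $J^u_t=|\det d\Phi_t|_{E^u}|$. The *pressure condition* is
$$\text{the topological pressure of }-\tfrac12\partial_t\log J^u_t|_{t=0}\text{ on }K\text{ is negative.}\tag{1.2}$$
By Nonnenmacher–Zworski [NZ] and Datchev [Da], it implies
$$\|\chi(\Delta-(\lambda\pm i0)^2)^{-1}\chi\|_{L^2\to L^2}\le C_\chi\lambda^{-1}\log\lambda,\qquad \chi\in C_c^\infty(M),\quad\lambda\ge2.\tag{1.3}$$

Let $V_z$ be the tangent space at $z$ to the fibre of $S^*M\to M$. It corresponds to the normal Jacobi fields that vanish at the base point of $z$. We call $z\in K$ *split* if
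$$V_z=(V_z\cap E^u_z)\oplus(V_z\cap E^s_z).$$

Throughout, $d=n-1$, $q=p_c'=2(n+1)/(n-1)$ and $h=1/\lambda$.

### 1.2. Scales

For $p<p_c$, the Euclidean estimate is saturated by waves focusing at a point. At $p_c$ it is saturated by Knapp's examples at every scale $\ell\ge h$, which are waves concentrated on a tube of length $\ell$ and radius $(h\ell)^{1/2}$.

A wave can stay near $K$ for a time of order $\log\lambda$, and the issue is how often it can concentrate during that time. We shall show that it cannot concentrate repeatedly at the same scale. It can, however, refocus on each circuit of a closed geodesic, each time at a smaller scale. The $L^q$ norm detects this, while the weak $L^q$ norm does not.

### 1.3. Main results and relation to previous literature

The first result needs no assumption on curvature or conjugate points.

**Theorem 1.1.** *Suppose that $K$ is hyperbolic and (1.2) holds. Then for $\lambda\ge2$:*

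1. *the estimate (1.1) holds for every $p\in[1,p_c)$;*
2. $\|dE(\lambda)\|_{L^{p_c,1}\to L^{q,\infty}}\le C\lambda^{\frac{n-1}{n+1}}$;
3. $\|dE(\lambda)\|_{L^{p_c}\to L^q}\le C(\lambda\log\lambda)^{\frac{n-1}{n+1}}$.

The last bound cannot be improved.

**Theorem 1.2.** *For each $n\ge2$ there is a smooth metric on $\mathbb R^n$, Euclidean outside a compact set and satisfying the hypotheses of Theorem 1.1, such that for some $c>0$ and all large $\lambda$,*
$$\sup_{\lambda/2\le\lambda'\le2\lambda}\|dE(\lambda')\|_{L^{p_c}\to L^q}\ge c(\lambda\log\lambda)^{\frac{n-1}{n+1}}.\tag{1.4}$$

Only split points can cause this loss.

**Theorem 1.3.** *Suppose that $K$ is hyperbolic, that (1.3) holds, and that no nonwandering point is split. Then (1.1) holds for $\lambda\ge2$ in the whole range $1\le p\le p_c$.*

Along a geodesic in $K$ without conjugate points, $V$ is transverse to both $E^u$ and $E^s$. So the theorem applies when trapped geodesics have no conjugate points, although its hypothesis is much weaker for $n\ge3$. For surfaces we obtain a dichotomy.

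**Corollary 1.4.** *Let $n=2$, let $K$ be hyperbolic, and assume (1.3). Then the conclusions of Theorem 1.1 hold. If no closed geodesic, traversed indefinitely, has conjugate points, then (1.1) holds at $p_c=6/5$ for $\lambda\ge2$. Otherwise (1.4) holds.*

Combining Theorem 1.1 with the low energy estimate of [GHS1, GHS2] gives global-in-time bounds for the propagators.

**Corollary 1.5.** *In Theorem 1.1, let $n\ge3$ and let $Y$ be connected. For $\tilde q>q$ and $\sigma=n(1/2-1/\tilde q)-1/2$,*
$$\|e^{it\sqrt\Delta}f\|_{L^{\tilde q}(M;L^2(\mathbb R_t))}\le C\|\Delta^{\sigma/2}f\|_2 .$$
*Moreover, $\|We^{it\Delta}f\|_{L^2(\mathbb R\times M)}\le C\|W\|_{L^n(M)}\|f\|_2$.*

Restriction estimates with trapping were previously obtained under negative curvature. Han [Ha] treated convex cocompact hyperbolic manifolds with small limit set. Huang–Sogge–Tao–Zhang [HSTZ] treated negatively curved asymptotically hyperbolic surfaces, building on [HS]. Related results for asymptotically conic surfaces are due to Z. Zhang [Zh]. We know of no earlier result that allows conjugate points on $K$, and of no earlier example in which hyperbolic trapping makes (1.1) fail.

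Several ideas in the proof come from earlier work.

- Localizing both sides of the spectral measure to the same small piece of phase space is from [GHS2].
- Offsetting the logarithm in (1.3) by propagating for logarithmic times is from Burq–Guillarmou–Hassell [BGH].
- Summing inverse square roots of unstable Jacobians is from [An, NZ].
- Passing from estimates on tubes to critical weak type bounds, and then using Lorentz spaces, follows Sogge [So3].

For related phase space methods on closed manifolds, see [CG, Bl]. The new ingredient is the counting estimate of Proposition 2.2, which holds at all scales and needs no information about caustics.

**Remark 1.6.** For $n\ge3$ we do not classify all metrics for which the logarithm occurs. Theorem 1.3 shows that a split point is necessary, and Proposition 6.1 gives a sufficient condition.

## 2. Geometric preliminaries

In this section $K$ is hyperbolic and $z_0\in K$ is fixed. We write $V,E^u,E^s$ for the spaces at $z_0$.

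### 2.1. Returning geodesics

Near $z_0$ use coordinates $(\tau,e,\zeta)$ on $T^*M$, where $e=|\xi|_g$, the flow is translation in $\tau$, and $\tau,\zeta$ are homogeneous of degree zero. Choose $\{\tau=0,\ e=1\}$ tangent to $E^u\oplus E^s$ at $z_0$, and let $\zeta=(\zeta_u,\zeta_s)$ take values in this space.

Let $\mathcal U$ be a small neighbourhood of $z_0$. A point $y\in\mathcal U$ is *$t$-returning* if $\Phi_ty\in\mathcal U$. The coordinates of $y$ and $\Phi_ty$ are then written $(\tau,e,\zeta)$ and $(\tau',e,\zeta')$.

A *strand* is a set of $t$-returning points whose orbits, projected to $S^*M$, stay within $\epsilon$ of each other during $[0,t]$. For two points of a strand, $[\zeta]$ denotes the difference of their $\zeta$ coordinates, and likewise for the other coordinates. Put
$$J_t(y)=\det\big(1+d\Phi_t(y)^Td\Phi_t(y)\big)^{1/2},\qquad J_{\mathcal W}=\inf_{y\in\mathcal W}J_t(y).$$
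Thus $J_t$ is comparable to the product of the singular values of $d\Phi_t$ that exceed one.

**Lemma 2.1.** *Given $\eta>0$, one can choose $\epsilon$, an arbitrarily small $\mathcal U$, and $t_0,\gamma,C>0$ so that the following hold for $t\ge t_0$.*

(a) *On any strand, $e^{-Ct}|[\zeta]|\le|[\zeta']|\le e^{Ct}|[\zeta]|$, and*
$$|[\zeta_u]|+|[\zeta'_s]|\le\eta\big(|[\zeta]|+|[\zeta']|\big),\qquad |[\tau']-[\tau]|\le C\big(|[\zeta]|+|[\zeta']|\big).\tag{2.1}$$

(b) *Every $t$-returning point satisfies $J_t\ge e^{\gamma t}$.*

(c) *The $t$-returning points can be partitioned into at most $e^{Ct}$ strands $\mathcal W$. Under (1.2) one can also arrange that $\sum J_{\mathcal W}^{-1/2}\le Ce^{-\gamma t}$.*

(d) *A set of $t$-returning points on which $\zeta$, or $\zeta'$, varies by at most $e^{-Ct}$ is a strand.*

*Proof.* We first note that returning segments stay in any prescribed neighbourhood of $K$ when $\mathcal U$ is small. Indeed they stay in a fixed compact set, because $r^2$ is convex near infinity. As $\mathcal U$ shrinks, a limit of points on such segments either lies on the orbit of $z_0$ or has an orbit bounded in both directions. In either case it lies in $K$.

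Extend $E^u$ and $E^s$ continuously to a neighbourhood of $K$. Given two segments of a strand, cut the first by transversals tangent to the contact hyperplanes, at large but bounded time intervals. Use $\{\tau=0\}$ as the first and last transversal. The displacements $v_0,\dots,v_m$ of the second segment satisfy
$$v_{j+1}=(L_j+o(1))v_j .$$
Here $L_j$ preserves the splitting, expands $E^u$ by at least $2$, and contracts $E^s$ by at least $2$. The term $o(1)$ tends to zero as $\epsilon$ and $\mathcal U$ shrink.

Solve for the stable component forwards and the unstable component backwards. This gives $\sum|v_j|\lesssim|v_0|+|v_m|$, and the first inequality of (2.1) with constant $o(1)+C2^{-m}$. The two transit times differ by $O(\sum|v_j|)$. This proves (a).

Narrow cones about $E^u$ are preserved and expanded along returning segments, which gives (b).

For (c), take a large $T_1$ and cover $K$ by finitely many open sets $O_i$, in each of which orbits stay $\epsilon$-close for time $T_1$. Under (1.2), for small $\epsilon$ and $\gamma$, the definition of pressure allows us to arrange
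$$\sum_i\sup_{O_i}(J^u_{T_1})^{-1/2}\le\tfrac12e^{-\gamma T_1}.$$
Shrink $\mathcal U$, and sort the returning points by the sequence of sets $O_i$ visited at times $0,T_1,2T_1,\dots$. Each class is a strand. Over each step, the Jacobian on a $d$-plane in a sufficiently narrow unstable cone is at least $J^u_{T_1}/2$. Multiplying these bounds and summing over sequences proves (c).

Finally, (d) follows from Gronwall's inequality once the diameter of $\mathcal U$ is much smaller than $\epsilon$. ∎

### 2.2. Plates

Let $p_s,p_u$ be the orthogonal projections onto $V\cap E^s$ and $V\cap E^u$, and let $k_s,k_u$ be their ranks. Then
$$k_s+k_u\le d,\quad\text{with equality exactly when }z_0\text{ is split.}\tag{2.2}$$
There is a constant $C_*$ such that, for $v\in E^u\oplus E^s$,
$$|v|\le C_*\big(|p_sv|+\operatorname{dist}(v,V)+|v_u|\big),\qquad |v|\le C_*\big(|p_uv|+\operatorname{dist}(v,V)+|v_s|\big),\tag{2.3}$$
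since both right sides are norms. We apply Lemma 2.1 with $\eta=1/(10C_*)$.

For $x\in M$ let $\Sigma_x=\zeta(\mathcal U\cap S^*_xM)$. We take $\mathcal U$ so small that every chord $v$ of every $\Sigma_x$ satisfies $\operatorname{dist}(v,V)\le\eta|v|$. For $R\ge1$, a *$(\delta,R)$-plate* is a subset of $\mathcal U$ on which, for some $x$ and $\zeta_1$,
$$|e-1|\le\delta,\qquad\operatorname{dist}(\zeta,\Sigma_x)\le\delta,\qquad|\zeta-\zeta_1|\le\delta R.$$

For a pair of plates with parameters $R,R'$ we consider three cases:

- **(A)** (1.2) holds and $R=R'$;
- **(B)** $V=E^u$ or $V=E^s$, and $R=R'$;
- **(C)** $z_0$ is not split, and $R,R'$ are arbitrary.

**Proposition 2.2.** *There are $\gamma,C_1>0$ with the following property. Let $t\ge t_0$ and $\delta\le e^{-C_1t}$. Let $Z$ be a $(\delta,R)$-plate and $Z'$ a $(\delta,R')$-plate. In each of the cases (A), (B), (C), the set*
$$\mathcal G=\{(y,\Phi_ty):y\in Z,\ \Phi_ty\in Z'\}$$
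*is covered by balls of radius $\delta$, with centres $(y_j,\Phi_ty_j)\in\mathcal G$, such that*
$$\sum_jJ_t(y_j)^{-1/2}\lesssim\delta^{-1}(RR')^{d/2}e^{-\gamma t}.$$

*Proof.* For a strand $\mathcal W\subset Z\cap\Phi_{-t}Z'$, let $n(\mathcal W)$ be the number of $\delta$-balls needed to cover its pairs $(\zeta,\zeta')$. By the second inequality of (2.1), the corresponding part of $\mathcal G$ is covered by $O(\delta^{-1}n(\mathcal W))$ balls. So it suffices to find a partition into strands with
$$\sum_{\mathcal W}n(\mathcal W)J_{\mathcal W}^{-1/2}\lesssim(RR')^{d/2}e^{-\gamma t}.\tag{2.4}$$

On a plate, $\operatorname{dist}([\zeta],V)\le\eta|[\zeta]|+C\delta$. Apply the two inequalities (2.3) to $[\zeta]$ and $[\zeta']$ respectively. Using (2.1) and absorbing the terms containing $\eta$, we obtain on each strand
$$|[\zeta]|+|[\zeta']|\lesssim|p_s[\zeta]|+|p_u[\zeta']|+\delta.\tag{2.5}$$
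In particular $n(\mathcal W)\lesssim R^{k_s}R'^{k_u}$.

*Case (A).* By (2.2), $n(\mathcal W)\lesssim R^d$. Lemma 2.1(c) then gives (2.4).

*Case (B).* By symmetry assume $V=E^u$, so that $p_s=0$. Partition the range of $\zeta'$ into $O(R^d)$ sets of diameter $\delta$. By Lemma 2.1(d) each determines a strand, and $n(\mathcal W)\lesssim1$ by (2.5). Now use Lemma 2.1(b).

*Case (C).* Here $k_s+k_u\le d-1$. By symmetry assume $R\ge R'$.

Use first the partition of Lemma 2.1(c). By Lemma 2.1(a), $\zeta$ varies by at most $Ce^{Ct}\delta R'$ on each strand. Hence (2.5) bounds the left side of (2.4) by
$$e^{Ct}R'^{d-1}\le e^{Ct}R^{-1/2}(RR')^{d/2}.$$
This suffices if $R\ge e^{C_2t}$, for a large fixed $C_2$.

Suppose now that $R<e^{C_2t}$, and take $C_1$ large compared with $C_2$. Then all the points form one strand, on which $J_t$ is comparable to a single number $J$. The map $\zeta'\mapsto\zeta$ is affine up to an error $e^{Ct}(\delta R)^2\le\delta$.

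The image of a ball of radius $\delta R'$ under this affine map is covered by $O(J)$ balls of the same radius. On the other hand, (2.5) shows that $O((R/R')^{d-1})$ such balls suffice to cover the range of $\zeta$. Over each ball, (2.5) leaves $O(R'^{d-1})$ balls of radius $\delta$. Therefore
$$n(\mathcal W)\lesssim R'^{d-1}\min\big((R/R')^{d-1},J\big)\le R'^{d-1}(R/R')^{d/2}J^{\frac12-\frac1{2d}},$$
where we took the geometric mean with weight $(d+1)/(2d)$ on the first entry. Together with Lemma 2.1(b), this gives (2.4). ∎

## 3. Generalized eigenfunctions on the conic end

We recall the following from [Me, HV]. For $a\in C^\infty(Y)$ and $\lambda>0$ there is a unique solution $u=\mathcal P(\lambda)a$ of $(\Delta-\lambda^2)u=0$ with a differentiable asymptotic expansion
$$u=r^{-d/2}\big(e^{-i\lambda r}a+e^{i\lambda r}\tilde a+O(r^{-1})\big).$$
One has $\|\tilde a\|_2=\|a\|_2$. The spectrum of $\Delta$ is absolutely continuous, and
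$$dE(\lambda)=(2\pi)^{-1}\mathcal P(\lambda)\mathcal P(\lambda)^*.\tag{3.1}$$
It is therefore enough to estimate $u$ when $\|a\|_2=1$, which we assume from now on.

By (3.1) and Stone's formula, (1.3) implies
$$\|\chi u\|_2^2\lesssim\log\lambda,\qquad\chi\in C_c^\infty(M).\tag{3.2}$$
Cardoso and Vodev [CV] proved that (1.3) holds without the logarithm, whatever the trapping, when $\chi$ is supported sufficiently far out. Thus for a large fixed $r_0$,
$$\|u\|_{L^2(r_0<r<4r_0)}\lesssim1.\tag{3.3}$$

**Proposition 3.1.** *Uniformly in $\lambda\ge2$ and $\varrho\ge r_0$,*
$$\|u\|^2_{L^2(\varrho<r<2\varrho)}\lesssim\varrho,\qquad\|u\|_{L^q(r>8r_0)}\lesssim\lambda^{1/q}.$$

*Proof.* Let $dy$ be the volume density of $g_Y(0)$. Write $dg=m^2dr\,dy$ and $\psi=mu$. Then
$$\psi''+\lambda^2\psi=r^{-2}L_r\psi,$$
where $L_r$ is a self-adjoint elliptic operator on $L^2(Y)$. It is smooth in $1/r$ and has principal symbol $|\eta|^2_{g_Y(1/r)}$. Unmarked norms in this proof are those of $L^2(Y)$. By the choice of $q$, the integral of $|u|^q$ is comparable to that of $r^{-2}|\psi|^q\,dr\,dy$.

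*Step 1: $L^2$ bounds.* Put
$$\mathcal E=\|\psi'\|^2+\lambda^2\|\psi\|^2-r^{-2}\langle L_r\psi,\psi\rangle.$$
Then $\mathcal E'=-\langle(r^{-2}L_r)'\psi,\psi\rangle$. Also $\lambda^2\|\psi\|^2\le\mathcal E+Cr^{-2}\|\psi\|_{H^1}^2$. For large $r_0$ these give
$$\mathcal E'+C\lambda^{-2}r^{-3}\mathcal E\ge cr^{-3}\|\psi\|_{H^1}^2.$$
We have $|\mathcal E|\lesssim\lambda^2$ at infinity. By (3.3) and elliptic regularity, the same holds at some $r\in[2r_0,3r_0]$. Integration gives $|\mathcal E|\lesssim\lambda^2$ for $r\ge3r_0$, and then, for $\varrho\ge3r_0$,
$$\int_{3r_0}^\infty r^{-3}\|\psi\|_{H^1}^2dr\lesssim\lambda^2,\qquad\int_\varrho^{2\varrho}\big(\|\psi'\|^2+\lambda^2\|\psi\|^2\big)dr\lesssim\lambda^2\varrho.\tag{3.4}$$
This proves the first assertion.

*Step 2: angular frequencies.* Take a dyadic partition of unity $1=\sum_{k\ge0}\beta_k$, with $\beta_0$ supported in $(-\infty,4]$ and $\beta_k$ in $[4^{k-1},4^{k+1}]$ for $k\ge1$. Put
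$$Q_k(r)=\beta_k(L_r/\lambda^2),\qquad\psi_k=Q_k\psi,\qquad r_k=2^{k+3}r_0.$$
Then
$$\psi_k''+(\lambda^2-r^{-2}L_r)\psi_k=F_k:=2Q_k'\psi'+Q_k''\psi.$$
The sums $\sum\pm Q_k$ form a bounded family of pseudodifferential operators of order zero, smooth in $1/r$. Averaging over the signs gives
$$\|\psi\|_{L^q(Y)}^2\lesssim\sum\|\psi_k\|_{L^q(Y)}^2,\qquad\sum\|F_k\|^2\lesssim r^{-4}\big(\|\psi'\|^2+\|\psi\|^2\big).$$
Define
$$c_k^2=\|Q_k(\infty)a\|^2+\|Q_k(\infty)\tilde a\|^2+\lambda^{-2}\int_{3r_0}^\infty r^2\|F_k\|^2dr+\int_{3r_0}^{4r_k}\|\psi_k\|^2\frac{dr}r.$$
By (3.4), $\sum c_k^2\lesssim1$. It remains to show that $\|m^{-1}\psi_k\|_{L^q(r>8r_0)}\lesssim\lambda^{1/q}c_k$.

*Step 3: the region $r\le r_k$.* We use Sogge's estimate in its local form [So1, KTZ]:
$$\|v\|_{L^q}\lesssim\mu^{1/q}\big(\|v\|_{L^2}+\mu^{-1}\|(\Delta-\mu^2)v\|_{L^2}\big),$$
with the norms on the right taken over a slightly larger set. Apply it on $\{\varrho<r<2\varrho\}$ to the metrics $\varrho^{-2}g$, which form a compact family, with $\mu=\lambda\varrho$. The $L^q$ norm of $m^{-1}\psi_k$ on this annulus is at most
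$$C\lambda^{1/q}\Big(\int_{\varrho/2}^{4\varrho}\big(r^{-1}\|\psi_k\|^2+\lambda^{-2}r\|F_k\|^2\big)dr\Big)^{1/2}.$$
Summing over the dyadic annuli in $\{8r_0<r<r_k\}$ gives the required bound there.

*Step 4: the region $r\ge r_k$.* Put $s=r_k/r$ and $\hbar=(\lambda r_k)^{-1}$. On the range of $Q_k$ we have $|\hbar^2L_r|\le1/16$. Choose a real $\chi\in C_c^\infty(\mathbb R)$ with $|\chi|\le1/2$ and $\chi(x)=x$ for $|x|\le1/4$. Set
$$B=\lambda\big(1-s^2\chi(\hbar^2L_r)\big)^{1/2},\qquad\psi_\pm=\psi_k\mp iB^{-1}\psi_k'.$$
Then $\psi_k''+B^2\psi_k=F_k$, so
$$\psi_\pm'\mp iB\psi_\pm=\mp iB^{-1}F_k\mp i(B^{-1})'\psi_k'.$$
We have $\|(B^{-1})'\|\lesssim\lambda^{-1}s^2/r$. Gronwall's inequality from infinity therefore gives $\|\psi_\pm\|\lesssim c_k$. It also shows that the right side has norm $O(c_k)$ in $L^1_rL^2_y$.

The functions $\phi_\pm=e^{\mp i\lambda r}\psi_\pm$ thus satisfy, on $0<s\le1$,
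$$\partial_s\phi_\pm\mp i\hbar^{-1}H(s)\phi_\pm=O_{L^1_sL^2_y}(c_k),\qquad H(s)=s^{-2}(1-B/\lambda).$$
The operator $H(s)$ is a self-adjoint $\hbar$-pseudodifferential operator, uniformly smooth on $[0,1]$. For $|\eta|<1/2$ its symbol is $s^{-2}\big(1-\sqrt{1-s^2|\eta|^2}\big)$, which is uniformly convex in $\eta$.

For such an equation on a $d$-dimensional manifold, the semiclassical Strichartz estimate [KTZ, §4] applies. It bounds the $L^q_{s,y}$ norm of the part of the solution at these frequencies by $C\hbar^{-1/q}$ times the sum of the $L^2$ norm of the data and the $L^1L^2$ norm of the source. Since $\psi_k=(\psi_++\psi_-)/2$ is localized at these frequencies,
$$\int_{r_k}^\infty r^{-2}\|\psi_k\|_{L^q(Y)}^q\,dr\lesssim r_k^{-1}\hbar^{-1}c_k^q=\lambda c_k^q.\qquad∎$$

## 4. Concentration on tubes

Let $X=M\setminus\{r>8r_0\}$. Fix a real even Schwartz function $\rho$ with $\rho(0)=1$ and $\operatorname{supp}\hat\rho\subset(-\epsilon_1,\epsilon_1)$, where $\epsilon_1$ is small. Put
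$$\Pi=\rho(\sqrt\Delta-\lambda)+\rho(\sqrt\Delta+\lambda).$$
The second term is smoothing and $O(h^\infty)$. Its presence makes $\Pi$ propagate supports by at most $\epsilon_1$, so results for closed manifolds apply near $X$.

We use the estimates of Bak–Seeger [BaS] and Sogge [So2], respectively:
$$\|\Pi f\|_{L^{q,2}(X)}\lesssim\lambda^{1/q}\|f\|_2,\qquad\|\Pi f\|_{L^2(B_\ell)}\lesssim\ell^{1/2}\|f\|_2,\tag{4.1}$$
where $B_\ell$ is any ball of radius $\ell\in[h,1]$.

We also use the standard form of the kernel of $\Pi^2$ [So1]. Its derivatives of order $j$ are $O(h^{-d-j})$. When $d_g(x,y)\ge h$,
$$\Pi^2(x,y)=\sum_\pm e^{\pm i\lambda d_g(x,y)}a_\pm(x,y),\qquad|\partial^\alpha a_\pm|\lesssim(h\,d_g)^{-d/2}d_g^{-|\alpha|}.\tag{4.2}$$

A *tube of size $\ell$* is a set $\mathcal T=\{|x_1|\le\ell,\ |x'|\le(h\ell)^{1/2}\}$, in Fermi coordinates about a geodesic near $X$. Here $h\le\ell\le\ell_0$, with $\ell_0$ small and fixed. The volume of the tube is comparable to $v_\ell=\ell(h\ell)^{d/2}$, and
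$$\lambda^{1/q}v_\ell^{1/2-1/q}=\ell^{1/2}.\tag{4.3}$$
Define
$$\kappa_\ell(f)=\sup_{\mathcal T\text{ of size }\ell}\ell^{-1/2}\|\Pi f\|_{L^2(\mathcal T)}.$$
By (4.1), $\kappa_\ell(f)\lesssim\|f\|_2$.

We need the Kakeya–Nikodym theorem of Blair and Sogge [BS], in the following form. There are $q_1\in(2,q)$ and $\theta_1>0$, depending only on $n$, such that on each closed $n$-dimensional Riemannian manifold
$$\|v\|_{q_1}\le C\mu^{\frac d2(\frac12-\frac1{q_1})}\sup_{\mathcal T}\|v\|_{L^2(\mathcal T)}^{\theta_1}\tag{4.4}$$
whenever $\mu\ge1$ and $\|v\|_2+\mu^{-1}\|(\Delta-\mu^2)v\|_2\le1$. Here the supremum is over the $\mu^{-1/2}$-neighbourhoods of unit geodesic segments.

**Lemma 4.1.** *If $\ell_0$ is small and $\|f\|_2\le1$, then for every ball $B_\ell$ meeting $X$,*
$$\|\Pi f\|_{L^{q_1}(B_\ell)}\lesssim v_\ell^{1/q_1-1/2}\,\ell^{1/2}\kappa_\ell(f)^{\theta_1}.$$

*Proof.* We first show that (4.4) is locally uniform for metrics close to the flat one. Consider the Baire space of smooth metrics on a torus that agree with the flat metric to infinite order at a given point $o$. The metrics for which (4.4) holds with a given $C$ form a closed subset, and these subsets exhaust the space. So one of them has interior.

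Metrics that are flat near $o$ are dense, so this interior contains one. Fix a ball $B$ in its flat region, with $o\notin\overline B$. Then (4.4) holds with a single constant for all sufficiently small smooth perturbations of that metric supported in $B$.

Now dilate $B_{4\ell}$ onto $B$ in normal coordinates. The dilated metric tends to the flat one in $C^\infty$ as $\ell\to0$. After a cutoff near $\partial B$, it is one of these perturbations.

Cut off $\ell^{-1/2}\Pi f$ to $B_{2\ell}$ and dilate it, preserving the $L^2$ norm. By (4.1), Caccioppoli's inequality and the bound $\|(\Delta-\lambda^2)\Pi\|\lesssim\lambda$, the result satisfies the hypothesis of (4.4) up to a constant, with $\mu$ a fixed multiple of $\lambda\ell$. Its norm on any tube in (4.4) is $O(\kappa_\ell(f))$. Undoing the dilation proves the lemma. For bounded $\mu$, the Sobolev and interpolation inequalities replace (4.4), after decreasing $\theta_1$ if necessary. ∎

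**Proposition 4.2.** *There is $\theta>0$ with the following property. For each measurable $\Omega\subset X$ there is a size $\ell$, depending only on $|\Omega|$ and $\lambda$, such that*
$$\|\Pi f\|_{L^2(\Omega)}\lesssim\lambda^{1/q}|\Omega|^{1/2-1/q}\|f\|_2^{1-\theta}\kappa_\ell(f)^\theta.\tag{4.5}$$
*Moreover,*
$$\|\Pi f\|_{L^q(X)}\lesssim\lambda^{1/q}\|f\|_2^{1-\theta}\sup_\ell\kappa_\ell(f)^\theta.\tag{4.6}$$

*Proof.* Let $\|f\|_2=1$. Suppose first that $|\Omega|=v_\ell$ for some $\ell\in[h,\ell_0]$, and let $N\ge1$.

Partition a neighbourhood of $X$ into cells comparable to balls of radius $\ell$. Call a cell heavy if it contains at least the fraction $N^{-n-1}$ of $\Omega$. There are at most $N^{n+1}$ heavy cells. By Hölder's inequality and Lemma 4.1, they contribute at most $CN^{n+1}\ell^{1/2}\kappa_\ell^{\theta_1}$ to the left side of (4.5).

Let $\Omega'$ be the rest of $\Omega$. To estimate $1_{\Omega'}\Pi^21_{\Omega'}$ on $L^2$, take a second partition, at scale $\min(N\ell,1)$. Each new cell meets $\Omega'$ in measure $O(v_\ell/N)$. By (4.1) and (4.3), the pairs of neighbouring cells give an operator of norm $O(\ell N^{-1+2/q})$. By (4.2), the remaining pairs give an operator of norm
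$$O\big((hN\ell)^{-d/2}v_\ell\big)=O(\ell N^{-d/2}).$$
Hence, for some $c>0$,
$$\|\Pi f\|_{L^2(\Omega)}\lesssim\ell^{1/2}\big(N^{-c}+N^{n+1}\kappa_\ell^{\theta_1}\big).$$
Optimizing in $N$ gives (4.5).

If $|\Omega|>v_{\ell_0}$, take $\ell=\ell_0$. Cover $X$ by finitely many balls $B_{\ell_0}$, and use Lemma 4.1, Hölder's inequality and $q_1<q$.

If $|\Omega|<v_h=h^n$, take $\ell=h$. Enlarging $\Omega$ gives the bound $Ch^{1/2}\kappa_h^\theta$. The estimate $\|\Pi f\|_\infty\lesssim h^{-d/2}$ gives the bound $Ch^{1/2}(|\Omega|/h^n)^{1/2}$. A geometric mean of the two gives (4.5) with a smaller $\theta$.

Finally, (4.5) bounds the $L^{q,\infty}(X)$ norm of $\Pi f$. Then (4.6) follows, again with a smaller $\theta$, from (4.1) and the inequality $\|v\|_q\lesssim\|v\|_{q,2}^{2/q}\|v\|_{q,\infty}^{1-2/q}$. ∎

## 5. Propagation for logarithmic times

Let $z_0$ and $\mathcal U$ be as in Section 2, and let $\mathcal U_1\Subset\mathcal U$ be a smaller neighbourhood of $z_0$. Let $A$ be a compactly supported semiclassical pseudodifferential operator of order zero, compactly microlocalized in $\mathcal U_1$. We take $\epsilon_1$ and $\ell_0$ much smaller than the distance from $\mathcal U_1$ to $\partial\mathcal U$. Put
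$$S=\Pi A,\qquad U(t)=e^{-it\sqrt\Delta},\qquad T=c\log\lambda,$$
where $c>0$ is small and $\lambda$ is large.

### 5.1. Wave packets

In a chart in which $dg=dx$, let
$$\varphi_z(x)=(\pi h)^{-n/4}e^{i(x-x_z)\cdot\xi_z/h-|x-x_z|^2/2h},\qquad z=(x_z,\xi_z),$$
multiplied by a fixed cutoff. A function $f$ microlocalized in $\mathcal U_1$ equals $(2\pi h)^{-n}\int_{\mathcal U_1}\langle f,\varphi_z\rangle\varphi_z\,dz$ up to $O(h^\infty)$. Also
$$\Big\|(2\pi h)^{-n}\int b(z)\varphi_z\,dz\Big\|_2^2\lesssim h^{-n}\int|b|^2dz.\tag{5.1}$$

We use three standard facts about coherent states [CR]. Fix $\nu=1/(20n)$.

**(W1)** For bounded $t$, in a chart and modulo $O(h^\infty)$,
$$U(t)A\varphi_z=h^{-n/4}e^{ix\cdot\xi(t)/h}\,b_t\big((x-x(t))/\sqrt h\big).$$
Here $(x(t),\xi(t))=\Phi_tz$, and $b_t$ is bounded in the Schwartz space. Applying $h^{-1/2}(h\sqrt\Delta-e(z))$ preserves this form.

**(W2)** For $|t|\le T$, the function $U(t)\varphi_z$ is within $Ch^{1/2}e^{C|t|}$ in $L^2$ of a Gaussian whose Wigner function is
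$$(\pi h)^{-n}\exp\big(-|d\Phi_t(z)^{-1}(\,\cdot-\Phi_tz)|^2/h\big).$$

**(W3)** If $c$ is small, $|t|\le T$ and $\operatorname{dist}(z',\Phi_tz)>h^{1/2-\nu}$, then $\langle U(t)\varphi_z,\varphi_{z'}\rangle=O(h^\infty)$.

On a manifold, (W2) follows by iterating the short time statement through charts. The Schwartz seminorms of the successive Gaussians grow at most exponentially, and the errors add by unitarity. Statement (W3) follows from Egorov's theorem for logarithmic times [DG].

**Lemma 5.1.** *Let $z,z'\in\mathcal U_1$ and $0\le t\le T$. Either $\langle U(t)\varphi_z,\varphi_{z'}\rangle=O(h^\infty)$, or there are a point $y$ and a dyadic number $1\le D\lesssim h^{-\nu}$ such that*
$$|z-y|+|z'-\Phi_ty|\lesssim D\sqrt h,\qquad|\langle U(t)\varphi_z,\varphi_{z'}\rangle|\lesssim J_t(y)^{-1/2}D^{-4n}.$$

*Proof.* By (W3) we may assume $|z'-\Phi_tz|\le h^{1/2-\nu}$. Define $D_0\in[0,h^{-\nu}]$ by
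$$hD_0^2=\min_v\big(|v|^2+|\Phi_tz+d\Phi_t(z)v-z'|^2\big).$$
The squared modulus of an inner product is $(2\pi h)^n$ times the integral of the product of the two Wigner functions. Evaluating this Gaussian integral and using (W2), we get
$$|\langle U(t)\varphi_z,\varphi_{z'}\rangle|\lesssim J_t(z)^{-1/2}e^{-D_0^2/2}+h^{1/2}e^{Ct}.$$
Let $y=z+v$ for the minimizing $v$, and let $D$ be comparable to $1+D_0$. For small $c$, the quadratic Taylor remainder of $\Phi_t$ at $v$ is at most $\sqrt h$, and $J_t(y)$ is comparable to $J_t(z)$. The last term is acceptable because $D^{4n}\lesssim h^{-1/5}$ and $J_t\lesssim e^{Ct}$. ∎

### 5.2. Waves emitted by a tube

**Lemma 5.2.** *Let $F$ be supported in a tube $\mathcal T$ of size $\ell$, with $\|F\|_2=1$, and put $R=\ell^{-1/2}$. Let $N\ge2$ be at most a small fixed power of $\lambda$. Then*
$$\ell^{-1/2}S^*F=(2\pi h)^{-n}\int_Zb(z)\varphi_z\,dz+O_{L^2}(N^{-1/2}),$$
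*where $Z\subset\mathcal U_1$ is an $(N^C\sqrt h,R)$-plate and $|b|\lesssim h^{1/4}R^{-d/2}$.*

*Proof.* Work in Fermi coordinates, absorbing the volume density into $F$. Put $w=(h\ell)^{1/2}$ and $N_1=N^{n+1}$. Let $\tilde F$ be the convolution of $F$, in the variable $x'$ alone, with a compactly supported mollifier of scale $w/N_1$. We claim that
$$\|\Pi(F-\tilde F)\|_2^2\lesssim\ell/N.\tag{5.2}$$

Suppose that $\ell\ge N^2h$. Cut the doubled tube into slices of length $\ell/N$. These have diameter $O(\ell/N)$. By (4.1), the pairs of equal or adjacent slices contribute $O(\ell/N)$ to $\langle\Pi^2(F-\tilde F),F-\tilde F\rangle$.

On the other pairs, $|\nabla_{x'}d_g(x,y)|\lesssim Nw/\ell$. So (4.2) gives
$$|\nabla_{x'}\Pi^2(x,y)|\lesssim N^nw^{-d-1}.$$
Moving the mollifier onto the kernel bounds their contribution by
$$C(w/N_1)N^nw^{-d-1}\|F\|_1^2\lesssim\ell/N.$$
If $\ell<N^2h$, the same gradient bound holds everywhere, and no slicing is needed. This proves (5.2).

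Now put $b(z)=\ell^{-1/2}\langle\tilde F,\Pi A\varphi_z\rangle$. Write $\Pi$ as $(2\pi)^{-1}\int\hat\rho(t)e^{it\lambda}U(t)\,dt$ modulo $O(h^\infty)$, and use (W1). At a fixed $x$, the integration in $t$ gains a factor $\sqrt h$. Hence
$$|b(z)|\lesssim\ell^{-1/2}v_\ell^{1/2}h^{1/2-n/4}=h^{1/4}R^{-d/2}.$$
We may also integrate by parts in $t$, using the last statement of (W1), and in $x'$, where a derivative costs $O(N_1/w)$. For any $j$, this inserts in the integrand the factor
$$\Big(1+\frac{|e-1|}{\sqrt h}+\frac{|x-x(t)|}{\sqrt h}+\frac{|\xi'(t)|}{N_1R\sqrt h}\Big)^{-j}.\tag{5.3}$$

Let $Z_D$ be the set of $z\in\mathcal U_1$ with $|e-1|\le D\sqrt h$ whose local geodesic passes within $D\sqrt h$ of the centre of $\mathcal T$, at an angle at most $DR\sqrt h$ to its axis. This set has volume $O(D^{2n}R^dh^{n-1/2})$. It is a $(CD\sqrt h,R)$-plate when $D\sqrt h$ is small.

If the bracket in (5.3) is at most $D$ for some $t$ and some $x\in\operatorname{supp}\tilde F$, then $z\in Z_{CDN_1}$. This follows by continuing the geodesic along the tube, since $\ell R\le1$. Consequently
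$$|b|\lesssim_jh^{1/4}R^{-d/2}D^{-j}\quad\text{outside }Z_{CDN_1}.$$
Take $Z=Z_{CN_1^2}$. By (5.1) and dyadic summation in $D\ge N_1$, the complement of $Z$ contributes $O(N^{-1})$ in $L^2$. ∎

### 5.3. Decay between tubes

**Proposition 5.3.** *Let $\mathcal T,\mathcal T'$ be tubes of sizes $\ell,\ell'$, and put $R=\ell^{-1/2}$, $R'=\ell'^{-1/2}$. There is $\gamma>0$ such that, in each of the cases (A), (B), (C),*
$$\|1_{\mathcal T'}SU(t)S^*1_{\mathcal T}\|_{L^2\to L^2}\lesssim(\ell\ell')^{1/2}e^{-\gamma|t|},\qquad|t|\le T.$$

*Proof.* For $|t|\le t_0$ this follows from (4.1). By taking adjoints we may assume $t\ge t_0$.

Apply Lemma 5.2 to unit vectors supported in $\mathcal T$ and $\mathcal T'$, with $N=e^{\epsilon't}$ and $\epsilon'$ small. Since $U(t)$ is unitary, the remainders contribute $O(N^{-1/2})$ to the normalized matrix element. The main term is at most
$$Ch^{1/2-2n}(RR')^{-d/2}\int_Z\int_{Z'}|\langle U(t)\varphi_z,\varphi_{z'}\rangle|\,dz'\,dz.$$

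Consider the pairs $(z,z')$ to which Lemma 5.1 assigns a given $D$, and put $\delta=CN^CD\sqrt h$. For small $c$ we have $\delta\le h^{1/4}\le e^{-C_1t}$. These pairs lie within $\delta$ of the set $\mathcal G$ associated with a $(\delta,R)$-plate and a $(\delta,R')$-plate.

Use the cover given by Proposition 2.2. Each doubled ball has volume $O(\delta^{4n})$, and $J_t$ varies by a bounded factor on it. So these pairs contribute at most
$$Ch^{1/2-2n}\delta^{4n-1}D^{-4n}e^{-\gamma t}\lesssim N^CD^{-1}e^{-\gamma t}.$$
Summing over dyadic $D$ and taking $\epsilon'$ small completes the proof. ∎

**Corollary 5.4.** *There is $\gamma>0$ such that the following hold for $|t|\le T$. If (1.2) holds, or $V$ equals $E^u$ or $E^s$, or $z_0$ is not split, then for all measurable $\Omega\subset X$,*
$$\|1_\Omega SU(t)S^*1_\Omega\|_{L^2\to L^2}\lesssim\lambda^{2/q}|\Omega|^{1-2/q}e^{-\gamma|t|}.\tag{5.4}$$
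*If $z_0$ is not split, then*
$$\|SU(t)S^*\|_{L^{p_c}(X)\to L^q(X)}\lesssim\lambda^{2/q}e^{-\gamma|t|}.\tag{5.5}$$

*Proof.* Let $\ell$ be the size attached to $\Omega$ in Proposition 4.2, and let $\mathcal T$ have size $\ell$. Apply (4.5) to $f=AU(-t)S^*1_{\mathcal T}F$. Proposition 5.3, for tubes of equal size, gives
$$\|1_\Omega SU(-t)S^*1_{\mathcal T}\|\lesssim\lambda^{1/q}|\Omega|^{1/2-1/q}\ell^{1/2}e^{-\theta\gamma|t|}.$$
The adjoint of this inequality bounds $\kappa_\ell(AU(t)S^*1_\Omega F)$. A second application of (4.5) gives (5.4), with exponent $\theta^2\gamma$.

The proof of (5.5) is the same, using (4.6) twice. It involves tubes of different sizes, which case (C) allows. ∎

## 6. Spectral measure

### 6.1. Upper bounds

*Proof of Theorems 1.1 and 1.3.* Let $u$ be as in Section 3. Proposition 3.1 controls $u$ outside $X$. For bounded $\lambda$, elliptic regularity and (3.2) control $u$ on $X$. So let $\lambda$ be large.

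Cover the part of $S^*M$ over a compact neighbourhood of $X$ by finitely many sets $\mathcal U_1\Subset\mathcal U$. About a nonwandering point, which necessarily lies in $K$, choose them as in Section 5. About any other point, choose $\mathcal U$ with no $t$-returning points for large $|t|$. For such a set, (5.4) and (5.5) follow directly from (4.1) and (W3).

Let $A_i$ be a subordinate microlocal partition of unity, and put $S_i=\Pi A_i$. Then (5.4) holds for every $S_i$ under the hypotheses of Theorem 1.1. Under those of Theorem 1.3, (5.5) holds for every $S_i$.

Put
$$\Pi_T=\rho\big(T(\sqrt\Delta-\lambda)\big)+\rho\big(T(\sqrt\Delta+\lambda)\big).$$
Let $f$ equal $u$ within distance $2T$ of $X$, and zero elsewhere. By (3.2) and Proposition 3.1,
$$\|f\|_2^2\lesssim\log\lambda+T\lesssim T.$$
By finite propagation speed, $\cos(t\sqrt\Delta)f=\cos(t\lambda)u$ near $X$ for $|t|\le T$. Since $u$ is microlocalized on $S^*M$, it follows that
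$$u=\sum_iS_i\Pi_Tf+O(h^\infty)\quad\text{uniformly on }X.$$
Moreover, up to a negligible operator,
$$S_i\Pi_T^2S_i^*=\frac1{2\pi T}\int_{-T}^T\widehat{\rho^2}(t/T)\,e^{it\lambda}S_iU(t)S_i^*\,dt.$$
The bounds (5.4) and (5.5) are integrable in $t$, and the factor $1/T$ cancels the bound for $\|f\|_2^2$.

Thus (5.5) gives $\|u\|_{L^q(X)}\lesssim\lambda^{1/q}$. With Proposition 3.1 and (3.1), this is the endpoint estimate in Theorem 1.3.

In the same way, (5.4) gives $\|u\|_{L^2(\Omega)}\lesssim\lambda^{1/q}|\Omega|^{1/2-1/q}$ for all $\Omega\subset X$. So under the hypotheses of either theorem,
$$\|u\|_{L^{q,\infty}(M)}\lesssim\lambda^{1/q}.\tag{6.1}$$
Elliptic regularity on balls of radius $h$ then gives $\|u\|_\infty\lesssim\lambda^{(n+1)/q}=\lambda^{d/2}$. Integrating the distribution function of $u$, we obtain
$$\|u\|_{L^{\tilde q}(M)}\lesssim\lambda^{d/2-n/\tilde q}\quad(\tilde q>q),$$
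and
$$\|u\|_{L^q(X)}^q\lesssim|X|+\lambda\int_1^{C\lambda^{d/2}}\frac{ds}s\lesssim\lambda\log\lambda.$$
By Proposition 3.1 and (3.1), these estimates and (6.1) give all the remaining assertions. ∎

By Plancherel's theorem in $t$, Minkowski's inequality and (3.1), we have for $\tilde q\ge2$
$$\|U(t)f\|^2_{L^{\tilde q}_xL^2_t}\le2\pi\int_0^\infty\|dE(\lambda)\|_{L^{\tilde q'}\to L^{\tilde q}}\,\langle dE(\lambda)f,f\rangle\,d\lambda.\tag{6.2}$$

*Proof of Corollary 1.5.* Insert in (6.2) the bound of Theorem 1.1 for $\lambda\ge2$, and that of [GHS2] for $\lambda\le2$. This gives the first estimate. For $e^{it\Delta}$, the integrand in (6.2) acquires a factor $1/(2\lambda)$. Take $\tilde q=2n/(n-2)>q$, for which the bound (1.1) is $C\lambda$, and apply Hölder's inequality in $x$. ∎

### 6.2. Lower bound

The next result assumes nothing about the rest of the trapped set.

**Proposition 6.1.** *Let $z$ lie on a closed geodesic. Suppose that the linearized Poincaré map at $z$ acts on $V_z$ as multiplication by a real number $\mu$ with $|\mu|>1$. Then (1.4) holds.*

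*Proof.* The Poincaré map is symplectic and $V_z$ is Lagrangian. So $V_z$ has an invariant complement on which the map is multiplication by $\mu^{-1}$.

Let $t_*$ be the period. Put
$$\ell_k=|\mu|^{-2k},\qquad I_k=[kt_*-\ell_k,\ kt_*+\ell_k].$$
A normal Jacobi field with initial data of size one has size $O(|\mu|^k|s|+|\mu|^{-k})$ at time $kt_*+s$, for $|s|\le1$. On $I_k$ this is $O(\ell_k^{1/2})$. The flow direction and the radial direction in the fibres are preserved by $d\Phi_t$.

Let $f$ be the spectral projection of $\varphi_z$ onto $[\lambda/2,2\lambda]$. It differs from $\varphi_z$ by $O(h^\infty)$. Let $k_0\le k\le c'\log\lambda$, with $k_0$ large and $c'$ small. For $t\in I_k$, the Gaussian in (W2) has transverse width $O((h\ell_k)^{1/2})$. Its longitudinal width is $O(\sqrt h)$, which is $O(\ell_k)$.

So for $t\in I_k$, at least half of the mass of $U(t)f$ lies in a fixed dilate of one tube of size $\ell_k$. Hölder's inequality and (4.3) give
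$$\|U(t)f\|^2_{L^q_xL^2_t(I_k)}\gtrsim\ell_k\,v_{\ell_k}^{-1+2/q}=\lambda^{2/q}.$$
The intervals $I_k$ are disjoint and $q\ge2$. Hence
$$\|U(t)f\|^q_{L^q_xL^2_t(\mathbb R)}\ge\sum_k\|U(t)f\|^q_{L^q_xL^2_t(I_k)}\gtrsim\lambda\log\lambda.$$
Comparing with (6.2) proves (1.4), since $2/q=(n-1)/(n+1)$. ∎

*Proof of Corollary 1.4.* On a surface, a point is split exactly when $V=E^u$ or $V=E^s$ there. So (5.4) holds near every point without (1.2), and the proof of Theorem 1.1 applies.

Suppose that a closed geodesic has conjugate points. By Sturm's separation theorem, its unstable Jacobi field vanishes somewhere. There $V=E^u$, and Proposition 6.1 gives (1.4).

Conversely, suppose that a nonwandering point $z$ is split. Then its stable or unstable Jacobi field has a simple zero. Returning segments stay near $K$, so the Anosov closing lemma [FH] shows that $z$ is a limit of periodic points. By continuity of $E^u$ and $E^s$, the zero persists along nearby closed geodesics. It recurs with every period, so these geodesics have conjugate points. Thus Theorem 1.3 applies when no closed geodesic has conjugate points. ∎

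### 6.3. An example

*Proof of Theorem 1.2.* We place weak lenses at the vertices of a large polygon.

*Step 1: the lenses.* Consider on $\mathbb R^n$ the metric
$$(1+r^2G(r))^2dr^2+r^2d\omega^2,$$
where $G$ is small, smooth, even and supported in $[-1,1]$. This metric is smooth and nontrapping. A geodesic arriving along a line at distance $b$ from the origin leaves along the line obtained by rotating the first about the origin, in the plane of motion. By conservation of angular momentum, the angle of rotation is
$$\Theta(b)=2b\int_b^\infty\frac{G(r)\,r\,dr}{\sqrt{r^2-b^2}}.$$
Positive $\Theta$ means bending towards the origin. By Abel inversion, every sufficiently small $\Theta\in C_c^\infty((0,1))$ arises in this way.

Fix a smooth family $\vartheta_\sigma\in C_c^\infty((0,1))$, $1\le\sigma\le3$, with $0\le\vartheta_\sigma\le5/4$. We require that $\vartheta_\sigma=1$ exactly at $b=1/2$ and $b=3/4$, with
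$$\vartheta_\sigma'(1/2)=\sigma,\qquad\vartheta_\sigma'(3/4)<0.$$
Fix a large integer $m$ and put $\alpha=2\pi/m$. Take a regular planar $m$-gon in $\mathbb R^n$ with large side length $L$. At its $i$th vertex insert the lens with $\Theta_i=\alpha\vartheta_{\sigma_i}$. The $\sigma_i$ will be chosen in Step 3.

*Step 2: the trapped set.* A trapped geodesic passes from lens to lens forever. A broken line through three vertices turns by $\alpha$ if they are consecutive, and by at least $3\alpha/2$ otherwise. So for large $L$, a trapped geodesic goes round the polygon. At each lens it turns by $\alpha+O(1/L)$, and $b$ is within $O(1/L)$ of $1/2$ or of $3/4$.

Between lenses, a normal Jacobi field $y$ is affine. Extend it affinely to the feet of the perpendiculars from the two centres. A lens then acts on $(y,y')$ by
$$\begin{pmatrix}1&0\\-\Theta'(b)&1\end{pmatrix}\quad\text{or}\quad\begin{pmatrix}\cos\Theta&b\sin\Theta\\-b^{-1}\sin\Theta&\cos\Theta\end{pmatrix}.\tag{6.3}$$
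The first matrix applies in the plane of motion. The second applies in each orthogonal direction, where the Jacobi fields are generated by rotations about the centre.

Along trapped geodesics, the lower left entries are bounded away from zero, uniformly in $L$ and the $\sigma_i$. A lens followed by a flight of length $L+O(1)$ therefore maps a fixed narrow cone $\{|y'|\le c_0|y|\}$ strictly into itself, and expands it by at least $c_1L$. The same holds in reversed time. By the cone criterion [FH], $K$ is hyperbolic, and the unstable Jacobian is at least $(c_1L)^d$ per lens.

The two lines at a lens are Lipschitz functions of their directions, once the root $1/2$ or $3/4$ is specified. The directions in turn depend on the feet of the perpendiculars with Lipschitz constant $O(1/L)$. By contraction, a trapped geodesic is determined by its sequence of lenses and roots.

The entropy is thus at most $\log2$ per lens. For large $L$ we have $\log2<\frac d2\log(c_1L)$, so (1.2) follows from the variational principle.

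*Step 3: a focusing orbit.* Translating each side of the polygon outwards by $1/2$ gives the lines of a closed geodesic, with $b=1/2$ at every lens. Parametrize the $i$th line by $s\in[0,L]$.

The second matrix in (6.3), composed with a flight of length $L$, has an eigenvalue $\beta=-2L\sin\alpha+O(1)$. The corresponding field is $\beta^i(s-s_*)$ on the $i$th line, where $s_*\to\frac12\cot\alpha$ as $L\to\infty$. For large $m$, the point $s=s_*$ lies outside the lenses. This gives $n-2$ Jacobi fields, orthogonal to the plane of the polygon, that vanish at $s_*$ on the zeroth line.

In the plane, define
$$\beta_0=-\frac{L-s_*}{s_*},\qquad\beta_1=\frac{\beta^2}{\beta_0},\qquad\beta_i=\beta\quad(2\le i<m),$$
with indices taken modulo $m$. Consider the continuous piecewise affine field whose values at the vertices satisfy $y_{i+1}=\beta_iy_i$. It vanishes at $s_*$ on the zeroth line. By (6.3), it is a Jacobi field provided that
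$$\alpha\sigma_i=\frac{2-\beta_i-1/\beta_{i-1}}L.$$
As $L\to\infty$, the right side tends to $2\tan\alpha$ for $i=0$, to $2\sin\alpha\cos\alpha$ for $i=1$, and to $2\sin\alpha$ otherwise. So this formula defines $\sigma_i\in[1,3]$ when $m$, and then $L$, are large.

We now have $n-1$ independent normal Jacobi fields that vanish at the same point. Each is multiplied by $\beta^m$ after one period. Proposition 6.1 gives (1.4). ∎

## 7. Index of notation

| Notation | Description | Reference |
|---|---|---|
| $d$, $q$, $h$ | $n-1$, $\ 2(n+1)/(n-1)$, $\ 1/\lambda$ | §1.1 |
| $K$, $E^u$, $E^s$, $V$ | trapped set; unstable, stable and vertical spaces | §1.1 |
| $(\tau,e,\zeta)$ | flow box coordinates | §2.1 |
| $\mathcal W$, $J_t$ | strand; expansion factor of $d\Phi_t$ | §2.1 |
| $k_s$, $k_u$ | dimensions of $V\cap E^s$ and $V\cap E^u$ | §2.2 |
| $Z$ | plate | §2.2 |
| $\mathcal P(\lambda)$ | Poisson operator | §3 |
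| $X$, $\Pi$ | compact core; smoothed unit band projector | §4 |
| $\mathcal T$, $v_\ell$, $\kappa_\ell$ | tube; its volume scale; concentration on tubes | §4 |
| $S$, $U(t)$, $T$ | $\Pi A$, $\ e^{-it\sqrt\Delta}$, $\ c\log\lambda$ | §5 |
| $\varphi_z$ | coherent state | §5.1 |
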